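\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IS}{\mathbb S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mV}{\mathcal V}
\newcommand{\reu}{\R^{1+n}_+}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
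\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{Dom}

\title[A short proof of \textit{a priori} estimates]{A short proof of the \textit{a priori} estimates for elliptic systems with $t$-independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Auscher and Stahlhut that compare non-tangential maximal functions, square functions and boundary norms of solutions of elliptic systems with $t$-independent coefficients. We recover their whole range of exponents, including the Hardy, BMO and H\"older cases and the larger range available under a De Giorgi condition. The proof starts from the $L^2$ theory of the associated first order operator and uses classical real variable methods. A reflection replaces the Poisson semigroup by operators with off-diagonal decay of every order. One pointwise inequality then controls the high frequencies in both the square function and the maximal function, for all exponents at once. The lower endpoint of the range is characterized by an $H^q$--$L^2$ bound for the semigroup.
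\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the two main theorems of Auscher and Stahlhut \cite[Theorems 1.1 and 1.2]{AS}. We begin with their setting.

Let $n,m\ge1$. Vectors of $\C^{m(1+n)}$ are written $f=(f_\no,f_\ta)\in\C^m\times\C^{mn}$, and $\mH$ is the space of $f\in L^2(\R^n;\C^{m(1+n)})$ such that $f_\ta$ is a gradient. Fix a bounded measurable complex matrix function on $\R^n$,
\[
A=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad\text{with}\qquad \re\pair{Af}{f}\ge\kappa\|f\|_2^2\quad\forall f\in\mH
\]
for some $\kappa>0$. We consider weak solutions $u(t,x)$ in $\reu$ of $Lu=-\divv A\nabla u=0$, and their conormal gradients $\nabla_Au=(a\partial_tu+b\nabla_xu,\nabla_xu)$. Since $a$ is invertible in $L^\infty$, the quantities $|\nabla_Au|$ and $|\nabla u|$ are pointwise comparable, and so are $|\partial_t\nabla_Au|$ and $|\partial_t\nabla u|$.

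Let $\mA_tf(x)$ be the square root of the mean value of $|f|^2$ on the ball $B(x,t)$. For a function $F(t,x)=F_t(x)$ on $\reu$, set
\[
SF=\Big(\int_0^\infty(\mA_tF_t)^2\,\frac{dt}t\Big)^{1/2},\qquad
\tN F=\sup_{\rho>0}\Big(\int_\rho^{2\rho}(\mA_tF_t)^2\,\frac{dt}t\Big)^{1/2}.
\]
Other choices of cones and Whitney regions give equivalent $L^p$ norms. With this one, $\tN F\le SF$. The \textit{a priori} class is $\mE=\bigcup_{-1\le\sigma\le0}\mE_\sigma$, where $u\in\mE_0$ means $\tN(\nabla u)\in L^2$, and $u\in\mE_\sigma$ means $S(t^{-\sigma}\nabla u)\in L^2$ if $\sigma<0$. Energy solutions correspond to $\sigma=-\frac12$.

We write $p_*=\frac{np}{n+p}$, so that $1_*=\frac n{n+1}$. The space $H^p$ is the real Hardy space if $p\le1$ and $L^p$ if $p>1$. The tent space $T^p$ is defined by $\|F\|_{T^p}=\|SF\|_p$. For $p>1$ we have $(T^p)^*=T^{p'}$ and we set $\dot Y^{-1}_p=\dot W^{-1,p'}$. For $1_*<p\le1$ and $\alpha=n(\frac1p-1)$, the space $(T^p)^*$ has the weighted Carleson norm
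\[
\|F\|_{(T^p)^*}=\sup_{x,\rho}\Big(\rho^{-n-2\alpha}\int_0^\rho\!\int_{B(x,\rho)}|F(t,y)|^2\,\frac{dy\,dt}t\Big)^{1/2},
\]
and we set $\dot Y^{-1}_p=\dot\Lambda^{\alpha-1}=\divv(\dot\Lambda^\alpha)^n$, where $\dot\Lambda^\alpha$ is the homogeneous H\"older space and $\dot\Lambda^0=\mathrm{BMO}$. Two questions are studied in \cite{AS}.

\medskip
\textbf{Problem 1.} Find exponents $p$ such that all solutions $u\in\mE$ of $Lu=0$ satisfy
\begin{equation}\label{eq:P1}
\|\tN(\nabla u)\|_p\sim\|\nabla_Au|_{t=0}\|_{H^p}\sim\|S(t\partial_t\nabla u)\|_p .
\end{equation}

\textbf{Problem 2.} Find exponents $p$ such that all solutions $u\in\mE$ of $L^*u=0$ satisfy
\begin{equation}\label{eq:P2}
\|t\nabla u\|_{(T^p)^*}\sim\|\nabla_{A^*}u|_{t=0}\|_{\dot Y^{-1}_p}.
\end{equation}

\medskip
No norm in these comparisons is assumed to be finite. The answer involves three exponents, defined in Section \ref{sec:smoothing} from the first order operator $DB$ attached to $L$. The interval $(p_-,p_+)$ is where the Hodge decomposition holds. The number $p_\sharp\ge 1_*$ is the infimum of the $q>1_*$ for which $e^{-t|DB|}$ has the scale invariant bound from $H^q$ to $L^2$. We put
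\[
I_L=(p_\sharp,p_+)\subset\big(\tfrac n{n+1},\infty\big).
\]

\begin{thm}\label{thm:1}
The comparison \eqref{eq:P1} holds for all $p\in I_L$. Moreover:
\begin{enumerate}
\item[(i)] $I_L$ contains $((p_-)_*,p_+)$, hence $(\frac{2n}{n+2}-\varepsilon,2+\varepsilon')$ for some $\varepsilon,\varepsilon'>0$.
\item[(ii)] If $n=1$ or if $A$ is constant, then $I_L=(\frac n{n+1},\infty)$.
\item[(iii)] If $L_\ta^*=-\divv_xd^*\nabla_x$ satisfies the De Giorgi condition with exponent $\alpha_0$, then $p_\sharp\le\frac n{n+\alpha_0}<1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:2}
The comparison \eqref{eq:P2} holds for all $p\in I_L$.
\end{thm}

In \cite[Section 12.2]{AS} these estimates are obtained for those $p$, between $1_*$ and the upper Hodge exponent, at which the Hardy spaces adapted to $DB$ and to $D$ coincide. The next result shows that our interval misses none of them. It is not used in the proofs of Theorems \ref{thm:1} and \ref{thm:2}.

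\begin{thm}\label{thm:3}
Let $1_*<p<p_+$. Then $\IH^p_{DB}=\IH^p_D$ with equivalent quasi-norms if and only if $p\in I_L$.
\end{thm}

Let us recall the earlier approaches. The proof in \cite{AS} builds on the $H^\infty$-calculus of $DB$ in $L^p$, on $L^p$--$L^q$ off-diagonal estimates and on the molecular theory of adapted Hardy spaces. Its main square function bound comes from an iterated Calder\'on--Zygmund argument for $1<p<2$, and from different arguments for $p\le1$ and for $p>2$. Maximal functions, Problem 2 and data in Sobolev spaces each require further work. Amenta and Auscher \cite{AmA} take the identification of \cite{AS} as an input, and Auscher and Egert \cite{AE} develop a sharp theory for block diagonal $A$. For strongly elliptic equations, the upper endpoint in \cite{AS} was identified with the Meyers exponent in \cite{ABE}.

The work closest to ours is that of Frey, McIntosh and Portal \cite{FMcP}. They carry to tent spaces the splitting into low and high frequencies used for the Kato problem \cite{AKMc}, and they observe that only the high frequencies restrict $p$. We use the same splitting. Their high frequency estimate goes through $L^p$--$L^2$ off-diagonal bounds and singular integrals on tent spaces. It concerns square functions built on high powers of resolvents, and does not cover $p<1$.

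Three observations shorten the proof.

First, the trace of a solution lies in the positive spectral subspace of $DB$. We may therefore change the function that defines the Poisson semigroup as we like in the left half-plane. Seeley's reflection \cite{Se} makes it smooth at the origin, and the resulting operators have off-diagonal decay of every order. This is a variant of the sectorwise approximation by resolvents in \cite[Section 5]{AS}. Used from the start, it lets us work with one function throughout, so that no theory of adapted Hardy spaces is needed to pass from one function to another.

Second, the high frequencies obey a pointwise bound (Lemma \ref{lem:key}), proved by cutting a function at a suitable height. It does not distinguish between $p\le1$ and $p>1$ and needs no cancellation, so it serves for $\tN$ as well as for $S$.

Third, the only hypothesis of that lemma is a global $H^q$--$L^2$ bound. Thus the assertions about the size of $I_L$ reduce to embedding theorems, of Sobolev type for (i) and (ii) and of Morrey type for (iii).

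From the theory of $DB$ we take only the $L^2$ results on which \cite{AS} is also based: the quadratic estimates and the semigroup representation of solutions in $\mE$. They are stated in Section \ref{sec:setup}, together with the classical harmonic analysis that we use. No result of \cite{AS} enters the proofs. We do not revisit the applications to layer potentials and solvability given there.

\section{Setup}\label{sec:setup}

\subsection{Function spaces}
Let $P_t=e^{t^2\Delta}$ on $\R^n$. Let $M$ be the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$. Throughout, $1_*<p<\infty$. We use the following facts. See \cite{St,Tr} for (F1)--(F3) and \cite{CMS,Hu} for (F4).

\smallskip
(F1) Let $h^*(x)=\sup_{t,y}(1+|x-y|/t)^{-n-1}|P_th(y)|$. If $\eta\in C_c^\infty$ has integral $1$ and $\eta_r=r^{-n}\eta(\cdot/r)$, then
\[
\|h^*\|_p+\|t\nabla_x P_th\|_{T^p}\lesssim\|h\|_{H^p}\sim\big\|\sup_{r>0}|\eta_r*h|\big\|_p .
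\]
In particular, bounds in $H^p$ pass to distributional limits. The $P_t$ are uniformly bounded on $H^p$, and smooth homogeneous Fourier multipliers of degree $0$ are bounded on $H^p$. If $p\le1$ and $\int f=0$, then for all $x_0$ and $\rho$ one has the molecular estimate
\begin{equation}\label{eq:mol}
\|f\|_{H^p}\lesssim\rho^{\frac np-\frac n2}\big\|(1+|\cdot-x_0|/\rho)^{n+1}f\big\|_2 .
\end{equation}

(F2) For $q\le2$, $H^q$ embeds in $\dot W^{\frac n2-\frac nq,2}$. For $1<r<\infty$ and $v\in L^2$, $\|v\|_r\lesssim\|\nabla v\|_{H^{r_*}}$. The space $\dot Y^{-1}_p$ is the dual of $\dot H^{1,p}=\{v:\nabla v\in H^p\}$. If $p<1$, then $\|g\|_{\dot Y^{-1}_p}\sim\sup_{s>0}s^{1-\alpha}\|P_sg\|_\infty$.

\smallskip
(F3) If $0<r<\min(p,2)$, the Fefferman--Stein inequality holds:
\[
\Big\|\Big(\int_0^\infty(M_rg_s)^2\,\frac{ds}s\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\int_0^\infty|g_s|^2\,\frac{ds}s\Big)^{1/2}\Big\|_p .
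\]

(F4) Tent spaces interpolate, and the duality of $(T^p)^*$ with $T^p$ is given by $\int_0^\infty\pair{F_t}{\Phi_t}\frac{dt}t$. Replacing $\mA_t$ by $\mA_{\lambda t}$, $\lambda\ge1$, in the definition of $S$ multiplies $\|F\|_{T^p}$ by at most $C\lambda^{n/p}$. For $p\le1$, an atom is a function supported in a box $(0,\rho)\times B(x_0,\rho)$ with $T^2$ norm at most $\rho^{\frac n2-\frac np}$. Each $\Phi\in T^p\cap T^2$ is a sum $\sum\lambda_j\Phi^j$, convergent in $T^2$, where the $\Phi^j$ are atoms and $\sum|\lambda_j|^p\lesssim\|\Phi\|_{T^p}^p$. Finally, Carleson's inequality holds in the form \cite{CV}
\begin{equation}\label{eq:carleson}
\|\gamma G\|_{T^p}\lesssim\|\gamma\|_{(T^1)^*}\,\big\|\sup_{|y-\cdot|<t}|G(t,y)|\big\|_p .
\end{equation}

\subsection{The first order operators}
Set
\[
D=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix},\qquad
B=\widehat A=\begin{bmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{bmatrix}.
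\]
The operator $D$ is self-adjoint, the closure of its range is $\mH$, and $D^2=-\Delta$ on $\mH$. The orthogonal projection $\IP$ onto $\mH$ and the operator $\nabla_x D^{-1}\IP$ are multipliers as in (F1). We write
\[
\mV=\mH\cap\dom(D)=\mH\cap W^{1,2},\qquad \dot\mH^\sigma=\IP\dot W^{\sigma,2}\quad(-1\le\sigma\le0).
\]
Thus $\|\nabla v\|_{H^p}\sim\|Dv\|_{H^p}$ on $\mV$. Schwartz functions with Fourier support away from $0$ are dense in $W^{1,2}\cap\dot H^{1,p}$, so the duality in (F2) gives
\begin{equation}\label{eq:dual}
\|g\|_{\dot Y^{-1}_p}\sim\sup\{|\pair gv|:v\in\mV,\ \|Dv\|_{H^p}\le1\},\qquad g\in\dot\mH^\sigma .
\end{equation}

The matrix $B$ is bounded and strictly accretive on $\mH$ \cite{AAMc}. Hence $\|Dv\|_2\lesssim\|BDv\|_2$, and by the Lax--Milgram lemma
\[
W=(\IP B|_{\mH})^{-1}\IP:L^2\to\mH
\]
is bounded. Since $\IP BW=\IP$, we have
\begin{equation}\label{eq:W}
Dv=DB\,Wv,\qquad v\in\dom(D).
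\end{equation}
Everything we say about $B$ applies to $B^*$, and the operator corresponding to $W$ is then $W^*$.

We now state the $L^2$ theory \cite{AKMc,AAMc}. Let $S_\mu$ be the open bisector $\{z\neq 0:|\arg z|<\mu\text{ or }|\arg(-z)|<\mu\}$. There is $\omega<\frac\pi2$ such that, for $X=DB$ or $BD$ and every $\nu\in(\omega,\frac\pi2)$, the resolvents $(I-\zeta X)^{-1}$, $\zeta\notin S_\nu$, are uniformly bounded on $L^2$. Fix $\omega<\nu<\mu<\frac\pi2$. The space $L^2$ is the topological sum of the null space of $X$ and the closure of its range, which is $\mH$ for $X=DB$. On the second summand, $X$ has a bounded $H^\infty(S_\mu)$-calculus, under which bounded pointwise convergence becomes strong convergence. On the null space one sets $\phi(X)=\phi(0)$. If $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$, then $\psi(X)$ is given by the Cauchy integral over $\partial S_\nu$, and
\begin{equation}\label{eq:QE}
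\int_0^\infty\|\psi(tX)f\|_2^2\,\frac{dt}t\lesssim\|f\|_2^2,\qquad f\in L^2 .
\end{equation}
With $\phi^*(z)=\overline{\phi(\bar z)}$, one has $\phi(DB)^*=\phi^*(B^*D)$, $B\phi(DB)=\phi(BD)B$, and $D\phi(BD)=\phi(DB)D$ on $\dom(D)$. We write $[z]=\pm z$ for $\pm\re z>0$. The semigroup $e^{-t|X|}$ corresponds to $e^{-t[z]}$, and $\chi^\pm$ is the indicator function of $\{\pm\re z>0\}$.

\subsection{Solutions in $\mE$}
Let $-1\le\sigma\le0$. By \cite{AA,AMcM,R}, the $H^\infty$-calculus of $DB$, with its convergence property, extends by density from $\mH\cap\dot\mH^\sigma$ to $\dot\mH^\sigma$, and every solution $u\in\mE_\sigma$ of $Lu=0$ has a representation
\begin{equation}\label{eq:rep}
\nabla_Au(t,\cdot)=e^{-t|DB|}h,\qquad h=\chi^+(DB)h\in\dot\mH^\sigma .
\end{equation}
This $h$ is by definition $\nabla_Au|_{t=0}$.

\section{Holomorphic functional calculus}

\subsection{Off-diagonal decay}
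Let $\mF$ be the class of holomorphic functions $\phi$ on $S_\mu$ such that $|\phi(z)|\lesssim e^{-\delta|z|}$ for some $\delta>0$ and, for some sequence $(c_k)$ and every $N$,
\[
\phi(z)=c_0+c_1z+\dots+c_Nz^N+O(|z|^{N+1})\qquad(z\to0).
\]
The expansion must be the same on both halves of $S_\mu$, and we set $\phi(0)=c_0$. The class is stable under $\phi\mapsto\phi^*$, under $z\mapsto-z$ and under multiplication by polynomials. It does not contain $e^{-[z]}$, but it contains a substitute.

\begin{lem}\label{lem:seeley}
There is $\phi_0=\phi_0^*\in\mF$ with $\phi_0(z)=e^{-z}$ for $\re z>0$.
\end{lem}

\begin{proof}
By Seeley's lemma \cite{Se}, there are real numbers $\beta_k$, $k\ge0$, with $\sum_k|\beta_k|2^{kj}<\infty$ and $\sum_k\beta_k2^{kj}=(-1)^j$ for all integers $j\ge0$. For $\re z<0$, put $\phi_0(z)=\sum_k\beta_ke^{2^kz}$. Taylor's formula, applied to each term, shows that $\phi_0$ has the same expansion at $0$ as $e^{-z}$.
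\end{proof}

Call a family $(U_t)_{t>0}$ of operators on $L^2$ \emph{local} if, for all $N$ and all measurable sets $E,E'$,
\[
\|1_EU_t1_{E'}\|_{L^2\to L^2}\le C_N(1+\dist(E,E')/t)^{-N}.
\]
Products and adjoints of local families are local. Decomposing into annuli, one extends $U_t$ to $L^2+L^\infty$ and obtains, for all $N$,
\begin{equation}\label{eq:local}
\mA_t(U_tf)\lesssim\sum_{j\ge1}2^{-jN}\mA_{2^jt}f .
\end{equation}

\begin{lem}\label{lem:local}
Let $\phi\in\mF$, $\psi(z)=z\phi(z)$ and $\Theta_t=tD\phi(tBD)$. The families $\phi(tBD)$, $\phi(tDB)$ and $\Theta_t$ are local. Moreover $\Theta_t=\phi(tDB)\,tD$ on $\dom(D)$, and
\begin{equation}\label{eq:theta}
\Theta_tB=\psi(tDB),\qquad\Theta_t^*=\psi^*(tDB^*)W^*.
\end{equation}
\end{lem}

\begin{proof}
We use the usual commutator argument (compare \cite{AKMc}). Let $\ell=\dist(E,E')>0$. Take a bounded Lipschitz function $\eta$, equal to $1$ on $E$ and to $0$ on $E'$, with $|\nabla\eta|\le1/\ell$. Write $\mathrm{ad}\,U=\eta U-U\eta$, so that $1_EU1_{E'}=1_E(\mathrm{ad}^NU)1_{E'}$. The operator $K=\mathrm{ad}\,D$ is multiplication by a matrix of size $O(1/\ell)$, and $\mathrm{ad}\,K=\mathrm{ad}\,B=0$. For $R_\zeta=(I-\zeta BD)^{-1}$, $\zeta\notin S_\nu$, induction gives
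\[
\mathrm{ad}^NR_\zeta=N!\,R_\zeta(\zeta BKR_\zeta)^N,\qquad
\mathrm{ad}^N(DR_\zeta)=D\,\mathrm{ad}^NR_\zeta+NK\,\mathrm{ad}^{N-1}R_\zeta .
\]
Both $R_\zeta$ and $\zeta DR_\zeta$ are uniformly bounded, the latter by accretivity. Hence each of them has norm $O((|\zeta|/\ell)^N)$ from $L^2(E')$ to $L^2(E)$.

Solving a Vandermonde system, choose a linear combination $g$ of the functions $(1+ikz)^{-1}$, $1\le k\le N+1$, such that $|\phi-g|\lesssim\min(|z|^{N+1},|z|^{-1})$ on $S_\mu$. Then
\[
\phi(tBD)=g(tBD)+\frac1{2\pi i}\int_{\partial S_\nu}(\phi-g)(z)\,R_{t/z}\,\frac{dz}z
\]
has norm $O((t/\ell)^N)$ from $L^2(E')$ to $L^2(E)$. Thus $\phi(tBD)$ is local. So are $\phi(tDB)=\phi^*(tB^*D)^*$ and $\Theta_t=tDR_{-it}\,\tilde\phi(tBD)$, where $\tilde\phi=(1+iz)\phi\in\mF$.

The intertwining relations give $\Theta_tB=\psi(tDB)$ and $\Theta_t=\phi(tDB)tD$ on $\dom(D)$. Also $\Theta_t^*=\phi^*(tDB^*)tD$ on $\dom(D)$, and \eqref{eq:W} for $B^*$ turns this into the last identity.
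\end{proof}

\subsection{$H^q$--$L^2$ estimates}\label{sec:smoothing}

\begin{defn}
Let $(p_-,p_+)$ be the interior of the interval of those $r\in(1,\infty)$ for which $\|Wg\|_r\lesssim\|g\|_r$ on $L^2\cap L^r$. Let $p_\sharp$ be the infimum of those $q\in(1_*,2]$ for which
\begin{equation}\tag{$\mathrm S_q$}
\|e^{-t|DB|}h\|_2\lesssim t^{\frac n2-\frac nq}\|h\|_{H^q}\qquad\forall t>0,\ \forall h\in\mH .
\end{equation}
\end{defn}

It suffices to check $(\mathrm S_q)$ for $h\in D\mV$, because $(P_{1/k}-P_k)h\in D\mV$ tends to $h$ in $L^2$. Also, $(\mathrm S_q)$ implies the same bound for $\phi(tDB)$, $\phi\in\mF$, because $\phi(z)e^{\delta[z]}$ is bounded for some $\delta>0$.

\begin{rem}
The operator $BW$ is the projection onto the closure of the range of $BD$ along the null space of $D$. On the interval called $(p_-(DB),p_+(DB))$ in \cite{AS}, this projection is bounded in $L^r$ and $B$ is bounded below in $L^r$ on the range of $D$. So $(p_-,p_+)$ contains that interval.
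\end{rem}

\begin{lem}\label{lem:sob}
If $\phi,z\phi\in H^\infty(S_\mu)$ and $-1\le\sigma\le0$, then $\phi(tDB)$ maps $\dot\mH^\sigma$ into $\mH$ with norm $O(t^\sigma)$.
\end{lem}

\begin{proof}
By density we may take $h\in\mH\cap\dot\mH^\sigma$, of norm $1$ in $\dot\mH^\sigma$. Cutting $\hat h$ at $|\xi|=1/t$, write $h=h_0+Dv$ with $\|h_0\|_2\lesssim t^\sigma$ and $\|v\|_2\lesssim t^{1+\sigma}$. By \eqref{eq:W}, $\phi(tDB)Dv=t^{-1}(z\phi)(tDB)Wv$, and the $L^2$ calculus concludes.
\end{proof}

\begin{prop}\label{prop:range}
We have $p_-<2<p_+$ and $p_\sharp\le(p_-)_*$. If $n=1$ or if $A$ is constant, then $(p_-,p_+)=(1,\infty)$.
\end{prop}

\begin{proof}
The first claim follows from Meyers' argument \cite{Me}. For small $\delta>0$, the operator $\IP(I-\delta B)\IP$ has norm less than $1$ on $L^2$. It is bounded on all $L^r$, $1<r<\infty$, so by the Riesz--Thorin theorem its norm is less than $1$ for $r$ near $2$. For those $r$, the series $W=\delta\sum_k(\IP(I-\delta B)\IP)^k\IP$ converges on $L^r$. If $n=1$, then $\mH=L^2$ and $W=B^{-1}\in L^\infty$. If $A$ is constant, then $B$ is strictly accretive on the range of the symbol of $\IP$ at each $\xi\ne0$, so $W$ is a multiplier as in (F1).

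By Lemma \ref{lem:sob} and (F2), $(\mathrm S_q)$ holds for $2_*\le q\le2$. Next, $(\mathrm S_r)$ implies $(\mathrm S_{r_*})$ when $p_-<r\le2$. Indeed, for $v\in\mV$, \eqref{eq:W} and (F2) give
\[
\|e^{-t|DB|}Dv\|_2\lesssim t^{-1}\|e^{-\frac t2|DB|}Wv\|_2\lesssim t^{-1+\frac n2-\frac nr}\|v\|_r\lesssim t^{\frac n2-\frac n{r_*}}\|Dv\|_{H^{r_*}}.
\]
Each application increases $1/r$ by $1/n$, so finitely many of them reach any $q\in((p_-)_*,2]$.
\end{proof}

\section{Square functions and non-tangential maximal functions}

In this section $\phi\in\mF$, $\psi(z)=z\phi(z)$ and $\Theta_t=tD\phi(tBD)$. We prove three estimates, of which the first is the main one.

\begin{prop}\label{prop:upper}
Let $p_\sharp<p<\infty$ and $-1\le\sigma\le0$. For all $h\in\dot\mH^\sigma$,
\[
\|\tN(\phi(tDB)h)\|_p+\|\psi(tDB)h\|_{T^p}\lesssim\|h\|_{H^p}.
\]
\end{prop}

\begin{prop}\label{prop:synth}
Let $1_*<p<p_+$. For all $\Phi\in T^p\cap T^2$,
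\[
\Big\|\int_0^\infty\Theta_t\Phi_t\,\frac{dt}t\Big\|_{H^p}\lesssim\|\Phi\|_{T^p}.
\]
\end{prop}

\begin{prop}\label{prop:trace}
Let $1_*<p<\infty$. Assume that $F\in C^1((0,\infty);L^2)$ solves $\partial_tF+DBF=0$ and that $F_t\to h$ in the tempered distributions as $t\to0$. Then $\|h\|_{H^p}\lesssim\|\tN F\|_p$.
\end{prop}

\subsection{Upper bounds}
Let $Q_s=sDe^{s^2\Delta/2}$. Since $D^2=-\Delta$ on $\mH$,
\begin{equation}\label{eq:calderon}
h-P_th=2\int_0^tQ_sQ_sh\,\frac{ds}s,\qquad h\in\mH,
\end{equation}
with convergence in $L^2$.

\begin{lem}\label{lem:key}
Assume $(\mathrm S_q)$ and let $1_*<q<r<2$. There is $\varepsilon>0$ such that, for $0<s\le t$, $f\in L^2$ and $x\in\R^n$,
\[
\mA_t\big(\phi(tDB)Q_sf\big)(x)\lesssim(s/t)^\varepsilon M_r(\mA_sf)(x).
\]
\end{lem}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume that $h\in\mH$. Indeed, for general $h$ the functions $P_{1/k}h\in\mH$ tend to $h$ in $\dot\mH^\sigma$ and satisfy $\|P_{1/k}h\|_{H^p}\lesssim\|h\|_{H^p}$. By Lemma \ref{lem:sob}, their images under $\phi(tDB)$ and $\psi(tDB)$ converge in $L^2$ for each $t$, and Fatou's lemma applies.

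\textbf{Step 1:} high frequencies. As $p_\sharp<\min(p,2)$, we can choose $q<r<\min(p,2)$ such that $(\mathrm S_q)$ holds. By \eqref{eq:calderon} and Lemma \ref{lem:key},
\[
\mA_t\big(\phi(tDB)(h-P_th)\big)\lesssim\int_0^t(s/t)^\varepsilon M_r(\mA_sQ_sh)\,\frac{ds}s .
\]
Hardy's inequality in $t$, then (F3) and (F1), yield
\[
\|\phi(tDB)(h-P_th)\|_{T^p}\lesssim\|Q_sh\|_{T^p}\lesssim\|h\|_{H^p}.
\]
The same holds for $\psi$, which also belongs to $\mF$. Since $\tN\le S$, it remains to estimate both terms of the proposition with $P_th$ in place of $h$.

\textbf{Step 2:} low frequencies in the maximal function. We have $\mA_{2^jt}P_th\lesssim2^{j(n+1)}h^*$. So \eqref{eq:local} gives $\tN(\phi(tDB)P_th)\lesssim h^*$, and (F1) applies.

\textbf{Step 3:} low frequencies in the square function. This is the principal part argument of Coifman and Meyer, as used in \cite{AKMc,FMcP}. Let $U_t=\psi(tDB)$ and define the matrix $\gamma_t(y)$ by $\gamma_t(y)e=(U_te)(y)$ for constant vectors $e$. Let $\Omega$ be a ball of radius $\rho$ and $|e|=1$. By \eqref{eq:QE} and by locality,
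\[
\int_0^\infty\|U_t(1_{2\Omega}e)\|_2^2\,\frac{dt}t\lesssim|\Omega|,\qquad
\|U_t(1_{(2\Omega)^c}e)\|_{L^2(\Omega)}\lesssim\frac t\rho\,|\Omega|^{1/2}\quad(t\le\rho).
\]
Hence $\gamma\in(T^1)^*$.

Now fix $(t,x)$ and let $e$ be the mean value of $P_th$ on $B(x,t)$. Write $U_tP_th=U_t(P_th-e)+\gamma_te$. Poincar\'e's inequality gives
\[
\mA_{2^jt}(P_th-e)(x)\lesssim2^{j(n+1)}\mA_{2^jt}(t\nabla_x P_th)(x).
\]
Also $|e|\le G_t(y):=\sup_{B(y,2t)}|P_th|$ for all $y\in B(x,t)$. By \eqref{eq:local}, for every $N$,
\[
\mA_t(U_tP_th)\lesssim\sum_{j\ge1}2^{-jN}\mA_{2^jt}(t\nabla_x P_th)+\mA_t(\gamma_tG_t).
\]
The non-tangential supremum of $G$ is at most $Ch^*$. Thus the change of aperture in (F4), \eqref{eq:carleson} and (F1) give
\[
\|U_tP_th\|_{T^p}\lesssim\|t\nabla_x P_th\|_{T^p}+\|h^*\|_p\lesssim\|h\|_{H^p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By homogeneity, assume that $M_r(\mA_sf)(x)=1$. Tile $\R^n$ by cubes $R$ of diameter $s$ and put $f_R=|R|^{-1/2}\|f\|_{L^2(R)}$. For a finite union $E$ of these cubes, set
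\[
I(E)=\mA_t\big(\phi(tDB)Q_s(1_Ef)\big)(x),\qquad\Sigma_\ell(E)=t^{-n}\sum_{R\subset E}|R|f_R^\ell .
\]
For $j\ge0$, let $E_j$ be the union of the cubes with $2^j\le1+\dist(x,R)/t<2^{j+1}$. Since $f_R\lesssim\mA_sf$ on $R$ and $E_j\subset B(x,2^{j+2}t)$, we have $\Sigma_r(E_j)\lesssim2^{jn}$.

For $E\subset E_j$ and any $N$, there are two bounds:
\begin{equation}\label{eq:two}
I(E)\lesssim\frac st\,2^{-jN}\,\Sigma_2(E)^{1/2},\qquad I(E)\lesssim\Sigma_q(E)^{1/q}.
\end{equation}
The first holds because $\phi(tDB)Q_s=\frac st\Theta_te^{s^2\Delta/2}$, and $\Theta_te^{s^2\Delta/2}$ is local at scale $t$, uniformly in $s\le t$. For the second, $(\mathrm S_q)$ gives $I(E)\lesssim t^{-n/q}\|Q_s(1_Ef)\|_{H^q}$, and
\[
\|Q_s(1_Ef)\|_{H^q}^q\lesssim\sum_{R\subset E}|R|f_R^q .
\]
If $q>1$, this follows from the $L^q$ boundedness of $Q_s$ and H\"older's inequality on each cube. If $q\le1$, it follows by applying \eqref{eq:mol} to each $Q_s(1_Rf)$ and summing $q$th powers.

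Fix $k$ with $k(r-q)>n$ and put $\lambda_j=2^{jk}t/s$. Let $E_j'$ collect the cubes of $E_j$ with $f_R\le\lambda_j$, and $E_j''$ the others. Then
\[
\Sigma_2(E_j')\lesssim\lambda_j^{2-r}2^{jn},\qquad\Sigma_q(E_j'')\lesssim\lambda_j^{q-r}2^{jn}.
\]
We apply the first bound in \eqref{eq:two} to $E_j'$ and the second to $E_j''$, and get
\[
I(E_j)\lesssim(s/t)^{\frac r2}\,2^{-j(N-\frac n2-k)}+(s/t)^{\frac{r-q}q}\,2^{-j\frac{k(r-q)-n}q}.
\]
Take $N>\frac n2+k$ and sum over $j$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:synth}]
Call the integral $\Pi\Phi$. By \eqref{eq:theta}, $\Pi$ is the adjoint of the map $g\mapsto(\psi^*(tDB^*)W^*g)_{t>0}$. Hence it is bounded from $T^2$ to $L^2$ by \eqref{eq:QE}.

Let $2<p<p_+$. By duality, $p'$ lies in the interval $(p_-,p_+)$ associated with $B^*$. Propositions \ref{prop:range} and \ref{prop:upper} for $B^*$ give, for $g\in L^2\cap L^{p'}$,
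\[
\|\psi^*(tDB^*)W^*g\|_{T^{p'}}\lesssim\|W^*g\|_{p'}\lesssim\|g\|_{p'},
\]
which is the dual form of the claim.

Let $p\le1$. By (F4) and the $L^2$ bound, it suffices to treat an atom $\Phi$, supported in $(0,\rho)\times B(x_0,\rho)$. We have $\|\Pi\Phi\|_2\lesssim\rho^{\frac n2-\frac np}$ and, by locality, for $j\ge1$,
\[
\|\Pi\Phi\|_{L^2(B(x_0,2^j\rho)^c)}\lesssim\int_0^\rho\Big(\frac t{2^j\rho}\Big)^N\|\Phi_t\|_2\,\frac{dt}t\lesssim2^{-jN}\rho^{\frac n2-\frac np}.
\]
Moreover $\Pi\Phi=Dw$ with $w=\int_0^\rho\phi(tBD)\Phi_t\,dt$, and $w\in L^1$ by locality. So $\int\Pi\Phi=0$, and \eqref{eq:mol} gives $\|\Pi\Phi\|_{H^p}\lesssim1$.

The case $1<p<2$ follows by interpolation between $T^1\to L^1$ and $T^2\to L^2$.
\end{proof}

Proposition \ref{prop:trace} is the trace estimate of Kenig and Pipher \cite{KP} for $p>1$, and of Hofmann, Mitrea and Morris \cite{HMiMo} for $p\le1$. We include the argument, in the first order form also found in \cite[Section 9]{AS}.

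\begin{proof}[Proof of Proposition \ref{prop:trace}]
Take $\eta$ as in (F1), supported in the unit ball, and $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. Integrate $\partial_t\big(\zeta(t/r)\,\eta_r*F_t(x)\big)$ over $(0,r)$, use the equation, and let $D$ fall on $\eta_r$. This gives
\[
|\eta_r*h(x)|\lesssim r^{-n-1}\int_0^r\!\int_{B(x,r)}|F|\,dy\,dt .
\]
Fix $1_*<q<\min(p,1)$. For $\rho=2^{-k}r$, $k\ge1$, cover $B(x,r)$ by disjoint cubes $R\subset B(x,2r)$ of diameter $\rho$. Since $\ell^q\subset\ell^1$,
\[
\int_\rho^{2\rho}\!\int_{B(x,r)}|F|\,dy\,dt\lesssim\rho^{n+1}\sum_R\inf_R\tN F\lesssim\rho^{n+1}(r/\rho)^{n/q}M_q(\tN F)(x).
\]
As $n/q<n+1$, summing over $k$ yields $|\eta_r*h|\lesssim M_q(\tN F)$. We conclude by (F1) and the maximal theorem.
\end{proof}

\section{Application to elliptic systems}

\subsection{Proof of Theorem \ref{thm:1}}
Assertions (i) and (ii) follow from Proposition \ref{prop:range}, and (iii) is Proposition \ref{prop:DG} below. We prove \eqref{eq:P1} for $p\in I_L$.

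Let $F=\nabla_Au$ and let $h$ be as in \eqref{eq:rep}. Take $\phi=\phi_0$ from Lemma \ref{lem:seeley}, with the associated $\psi$ and $\Theta_t$. Since $h=\chi^+(DB)h$,
\[
F_t=\phi(tDB)h,\qquad-t\partial_tF_t=tDBF_t=\psi(tDB)h .
\]
By Lemma \ref{lem:sob} and the semigroup law, $F$ is a smooth $\mH$-valued function of $t>0$. Proposition \ref{prop:upper} gives $\|\tN F\|_p+\|t\partial_tF\|_{T^p}\lesssim\|h\|_{H^p}$, and Proposition \ref{prop:trace} gives $\|h\|_{H^p}\lesssim\|\tN F\|_p$.

For the remaining inequality, note that $4\int_0^\infty\psi(tz)^2\frac{dt}t=1$ for $\re z>0$. By \eqref{eq:theta},
\[
h=\lim_{k\to\infty}4\int_{1/k}^k\psi(tDB)^2h\,\frac{dt}t=-\lim_{k\to\infty}4\int_{1/k}^k\Theta_t(Bt\partial_tF_t)\,\frac{dt}t
\]
in $\dot\mH^\sigma$. The function $1_{(1/k,k)}(t)Bt\partial_tF_t$ belongs to $T^2$. So Proposition \ref{prop:synth} bounds these integrals in $H^p$ by $C\|t\partial_tF\|_{T^p}$, and the bound passes to the limit $h$.\qed

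\subsection{Proof of Theorem \ref{thm:2}}
Let $J(f_\no,f_\ta)=(f_\no,-f_\ta)$. A direct computation gives $J\widehat{A^*}J=B^*$ and $JDJ=-D$, so $J$ conjugates $D\widehat{A^*}$ to $-DB^*$. Let $u\in\mE_\sigma$ solve $L^*u=0$, and put $G=J\nabla_{A^*}u$ and $g=J\nabla_{A^*}u|_{t=0}$. This time take $\phi(z)=\phi_0(-z)$, with the associated $\psi$ and $\Theta_t$. Then \eqref{eq:rep} for $L^*$ reads
\[
G_t=\phi(tDB^*)g,\qquad g=\chi^-(DB^*)g\in\dot\mH^\sigma .
\]
We have to show that $\|tG\|_{(T^p)^*}\sim\|g\|_{\dot Y^{-1}_p}$.

Let $\Phi\in L^2$ have compact support in $\reu$. The function $v=\IP\int_0^\infty\phi(tBD)\Phi_t\,dt$ belongs to $\mV$, and $Dv=\int_0^\infty\Theta_t\Phi_t\frac{dt}t$. We have
\[
\int_0^\infty\pair{t\phi(tDB^*)g}{\Phi_t}\,\frac{dt}t=\pair gv .
\]
Indeed, this identity is clear for $g\in\mH\cap\dot\mH^\sigma$, and both sides are continuous on $\dot\mH^\sigma$ by Lemma \ref{lem:sob}. By \eqref{eq:dual} and Proposition \ref{prop:synth}, $|\pair gv|\lesssim\|g\|_{\dot Y^{-1}_p}\|\Phi\|_{T^p}$. Hence $\|tG\|_{(T^p)^*}\lesssim\|g\|_{\dot Y^{-1}_p}$.

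Conversely, let $v\in\mV$ be arbitrary. As in the previous proof, $g=4\int_0^\infty\psi(tDB^*)^2g\,\frac{dt}t$ as an improper integral in $\dot\mH^\sigma$. Now $\psi(tDB^*)^2g=(z\psi)(tDB^*)G_t$ and $(z\psi)(tBD)v=tB\psi(tDB)Dv$. Therefore, by Proposition \ref{prop:upper},
\[
|\pair gv|\le4\int_0^\infty\big|\pair{tG_t}{B\psi(tDB)Dv}\big|\,\frac{dt}t\lesssim\|tG\|_{(T^p)^*}\|Dv\|_{H^p},
\]
and \eqref{eq:dual} finishes the proof.\qed

\section{Systems with a De Giorgi condition}

One says that $L_\ta^*$ satisfies the De Giorgi condition with exponent $\alpha_0\in(0,1]$ if the following holds, with $\lambda_0=n-2+2\alpha_0$. For each $\lambda<\lambda_0$, all concentric balls $\Omega_\rho\subset\Omega_R$ of $\R^n$ with radii $\rho\le R$, and all weak solutions $v\in W^{1,2}(\Omega_R)$ of $L_\ta^*v=0$,
\begin{equation}\label{eq:DG}
\int_{\Omega_\rho}|\nabla v|^2\le C_\lambda\Big(\frac\rho R\Big)^\lambda\int_{\Omega_R}|\nabla v|^2 .
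\end{equation}
We assume this in the present section. By Proposition \ref{prop:range}, we may also assume $n\ge2$.

\begin{prop}\label{prop:DG}
The estimate $(\mathrm S_q)$ holds for $\frac n{n+\alpha_0}<q<1$.
\end{prop}

We use a bootstrap in Morrey spaces, an idea from \cite{A} that is also used in \cite[Section 13]{AS}. Here a global bound is all we need. Set
\[
\|f\|_{(\lambda)}^2=\|f\|_2^2+\sup_{x\in\R^n,\ 0<\rho\le1}\rho^{-\lambda}\int_{B(x,\rho)}|f|^2 ,
\]
which is comparable to $\|f\|_2^2$ when $\lambda\le0$.

\begin{lem}\label{lem:morrey}
If $0<\lambda<\lambda_0$ and $f\in\mH\cap\dom(DB^*)$, then $\|f\|_{(\lambda)}\lesssim\|f\|_2+\|DB^*f\|_{(\lambda-2)}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:DG}]
The hypotheses are invariant under dilations, so we may take $t=1$. Let $\alpha=n(\frac1q-1)\in(0,\alpha_0)$ and $\lambda=n-2+2\alpha$. Given $\|g\|_2=1$, put $f=De^{-|B^*D|}g$. For each $k\ge0$, the function $(DB^*)^kf=D(B^*D)^ke^{-|B^*D|}g$ lies in $\mH$ and has norm at most $C_k$. Finitely many applications of Lemma \ref{lem:morrey} give $\|f\|_{(\lambda)}\lesssim1$. Thus $\mA_sf\lesssim s^{\alpha-1}$ for all $s>0$, whence $\|P_sf\|_\infty\lesssim s^{\alpha-1}$. By (F2) and \eqref{eq:dual}, for $v\in\mV$,
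\[
|\pair{e^{-|DB|}Dv}g|=|\pair vf|\lesssim\|Dv\|_{H^q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:morrey}]
We recall Campanato's lemma \cite[Chapter III, Lemma 2.1]{G}. Let $0<\lambda<\lambda_1$ and let $\varphi\ge0$ be non-decreasing, with $\varphi(\rho)\lesssim(\rho/R)^{\lambda_1}\varphi(R)+R^\lambda$ for $\rho\le R\le1$. Then $\varphi(\rho)\lesssim(\varphi(1)+1)\rho^\lambda$ for $\rho\le1$.

Let $g=DB^*f$ and normalize so that $\|f\|_2+\|g\|_{(\lambda-2)}=1$. Then $R^2\int_{\Omega_R}|g|^2\le R^\lambda$ for $R\le1$. Write $f_\ta=\nabla v$ and $w=(B^*f)_\no$. The formula for $B$ gives
\[
f_\no=a^*w-c^*\nabla v,\qquad\nabla w=-g_\ta,\qquad\divv(d^*\nabla v)=g_\no+\divv(b^*w).
\]
By the first identity, it suffices to estimate $w$ and $\nabla v$. Let $\rho\le R\le1$. Poincar\'e's inequality gives
\[
\int_{\Omega_\rho}|w|^2\lesssim\Big(\frac\rho R\Big)^n\int_{\Omega_R}|w|^2+R^2\int_{\Omega_R}|g|^2,
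\]
so $\|w\|_{(\lambda)}\lesssim1$ by Campanato's lemma. Next, let $v_0\in v+W_0^{1,2}(\Omega_R)$ solve $L_\ta^*v_0=0$. Testing the equation for $v-v_0$ against $v-v_0$, we get
\[
\int_{\Omega_R}|\nabla(v-v_0)|^2\lesssim\int_{\Omega_R}\big(|w|^2+R^2|g|^2\big)\lesssim R^\lambda .
\]
With \eqref{eq:DG} for $v_0$ and some $\lambda_1\in(\lambda,\lambda_0)$, this yields
\[
\int_{\Omega_\rho}|\nabla v|^2\lesssim\Big(\frac\rho R\Big)^{\lambda_1}\int_{\Omega_R}|\nabla v|^2+R^\lambda .
\]
A second use of Campanato's lemma gives $\|\nabla v\|_{(\lambda)}\lesssim1$.
\end{proof}

The proofs of Theorems \ref{thm:1} and \ref{thm:2} are now complete.

\section{Identification of the pre-Hardy spaces}

It remains to compare $I_L$ with the interval of \cite{AS}. Let $\theta$ be the positive multiple of $e^{-[z]-1/[z]}$ such that $\int_0^\infty\theta(t)^2\frac{dt}t=1$. Note that $z^k\theta\in\mF$ for all $k\in\Z$. Put
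\[
\IQ h=(\theta(tDB)h)_{t>0},\qquad\IS\Phi=\int_0^\infty\theta(tDB)\Phi_t\,\frac{dt}t,
\]
so that $\IS\IQ=I$ on $\mH$. The pre-Hardy space $\IH^p_{DB}$ consists of the $h\in\mH$ with finite quasi-norm $\|\IQ h\|_{T^p}$. On $\mH$ we have $\theta(tD)=\theta(t\sqrt{-\Delta})$, so classical Littlewood--Paley theory shows that $\IH^p_D$ is $\mH\cap H^p$ with the $H^p$ quasi-norm.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Apply Proposition \ref{prop:synth} and \eqref{eq:theta} with $\phi=\theta/z$. They show that $\IS$ is bounded from $T^p$ to $H^p$, so $\|h\|_{H^p}\lesssim\|\IQ h\|_{T^p}$ for $1_*<p<p_+$. The identification is therefore equivalent to
\begin{equation}\label{eq:id}
\|\IQ h\|_{T^p}\lesssim\|h\|_{H^p}\qquad\forall h\in\mH .
\end{equation}
This holds for $p\in I_L$ by Proposition \ref{prop:upper}. For the converse we may assume $p<2$, and the two steps below show that \eqref{eq:id} forces $p>p_\sharp$.

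\textbf{Step 1:} \eqref{eq:id} implies $(\mathrm S_p)$. Let $\Phi=\IQ h$. Tiling $\R^n$ by cubes $R$ of diameter $\rho$ and using $\ell^p\subset\ell^2$, we get
\[
\Big(\int_\rho^{2\rho}\|\Phi_s\|_2^2\,\frac{ds}s\Big)^{1/2}\lesssim\Big(\rho^n\sum_R\inf_R(S\Phi)^2\Big)^{1/2}\lesssim\rho^{\frac n2-\frac np}\|\Phi\|_{T^p}.
\]
Moreover $|e^{-t[z]}\theta(sz)|\lesssim\min(1,s/t)^{n+1}$ on $S_\mu$. Since $h=\IS\Phi$,
\[
\|e^{-t|DB|}h\|_2\lesssim\sum_{k\in\Z}\min(1,2^k)^{n+1}(2^kt)^{\frac n2-\frac np}\|\Phi\|_{T^p}\lesssim t^{\frac n2-\frac np}\|h\|_{H^p}.
\]

\textbf{Step 2:} if \eqref{eq:id} holds at $p$, it holds at some $q<p$. As in \cite[Section 6]{AS}, we use \v Sne\u\i berg's theorem in its quasi-Banach form \cite{KM,KMM}. It concerns an operator bounded between two complex interpolation scales of analytically convex spaces. If the operator is invertible at an interior point, then it is invertible at nearby points, and the inverses agree on intersections. The spaces $T^q$ and $H^q$ form such scales \cite{Hu,KMM}, and so do their images under a common bounded projection.

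The projection $\IQ\IS$ of $T^2$ is bounded on $T^q$ for $q\le2$. To see this, write
\[
\theta(tDB)\theta(sDB)=(s/t)^k(z^k\theta)(tDB)\,(z^{-k}\theta)(sDB),\qquad k=\pm N.
\]
By Lemma \ref{lem:local}, this operator is local at scale $\max(s,t)$, with an additional factor $\min(s/t,t/s)^N$. So if $\Phi$ is supported in $(0,\rho)\times B(x_0,\rho)$, the $T^2$ norm of $\IQ\IS\Phi$ outside $(0,2^j\rho)\times B(x_0,2^j\rho)$ is $O(2^{-jN})\|\Phi\|_{T^2}$ for every $N$. Thus $\IQ\IS$ maps atoms to rapidly convergent sums of atoms. This settles $q\le1$, and interpolation does the rest.

Let $Z_q=\IQ\IS(T^q)$. The map $\IS:Z_q\to\IP H^q$ is bounded for $1_*<q\le2$. By \eqref{eq:id} and density it is invertible at $q=p$, and its inverse extends $\IQ$. Hence it is invertible at some $q<p$, and the inverse is still $\IQ$ on $\mH\cap H^q\subset H^p$. This is \eqref{eq:id} at $q$.
\end{proof}

\end{document}
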